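# Dynamic equilibria in fluid queuing networks: bounded queues for varying inflow, and infinitely many phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cominetti, Correa and Olver proved that if a fluid queuing network receives a constant inflow not exceeding its minimum cut, then the dynamic equilibrium has bounded queues and reaches a steady state in finite time. We remove the assumption of constant inflow from the first conclusion and relax it in the second. For every inflow, the equilibrium travel time equals the delay at a single bottleneck of minimum-cut capacity, up to an additive constant independent of the inflow and the capacities. This proves their bounded-queue conjecture. We also disprove their conjecture that equilibria have finitely many phases, using a network with six nodes.

## 1. Introduction

Let $G=(V,E)$ be a digraph with $n$ nodes, $m$ arcs, source $s$ and sink $t$. Arc $e$ has capacity $\nu_e>0$ and transit time $\tau_e\ge0$. As usual, every node is reachable from $s$ and every directed cycle has positive transit time. The network starts empty. Flow enters $s$ at a locally integrable rate $u(\theta)\ge0$ for $\theta\ge 0$. Write
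$$U(\theta)=\int_0^\theta u,\qquad L=\sum_e\tau_e,\qquad M=\sum_e\nu_e,\qquad R=M/\min_e\nu_e .$$
Let $\bar\nu$ be the minimum capacity of an $s$–$t$ cut. Let $\ell_v(\theta)$ be the earliest arrival time at $v$ for a particle leaving $s$ at time $\theta$.

### Previous results

Koch and Skutella [KS] described equilibria as sequences of *phases*, intervals on which $\ell$ is affine. Cominetti, Correa and Larré [CCL] proved existence results, including for time-varying inflows.

For constant inflow $u_0\le\bar\nu$, Cominetti, Correa and Olver [CCO] proved that a *steady state*, in which all queues are constant, is reached in finite time. If $u_0$ and the capacities are multiples of $1/K$, this happens by time $2K^2M^2L$, and waiting times are at most $2u_0K^3M^2L$.

Olver, Sering and Vargas Koch [OSV] treated every constant inflow. They proved that $\ell$ is unique and eventually affine. Graf, Ritter and Vargas Koch [GRV] proved that queues stay bounded in the presence of tolls, for constant inflow $u_0<\bar\nu$. In atomic models, Cao, Chen, Chen and Wang [CCCW] proved boundedness on series-parallel networks for varying inflow not exceeding the minimum cut.

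To our knowledge, two conjectures of [CCO, §5.4 and §5.2] have remained open:

1. Queues stay bounded whenever $u(\theta)\le\bar\nu$ for all $\theta$.
2. With constant inflow, there are only finitely many phases.

### New results

For $c>0$, the waiting time at a single queue of capacity $c$ fed by $u$ is
$$b_c(\theta)=\max_{0\le\eta\le\theta}\Big(\frac{U(\theta)-U(\eta)}{c}-(\theta-\eta)\Big).$$

**Theorem 1.** *For every inflow, every dynamic equilibrium and every $\theta\ge0$,*
$$b_{\bar\nu}(\theta)\le\ell_t(\theta)-\theta\le b_{\bar\nu}(\theta)+C,\qquad C=L\cdot\min\{nR^{\,n-1},\,(8m)^{n^m}\}.$$
*Consequently, queues stay bounded if and only if*
$$\sup_{\eta\le\theta}\big(U(\theta)-U(\eta)-\bar\nu(\theta-\eta)\big)<\infty.$$
*If $u\le\bar\nu$, no waiting time exceeds $C$.*

This proves the first conjecture. A bound independent of the capacities is new even for constant inflow. The constant $C$ is large, but any fixed slack gives a polynomial bound.

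**Theorem 2.** *Let $0<\varepsilon\le1$ and $c=\bar\nu/(1+\varepsilon)$. For every inflow and every dynamic equilibrium,*
$$\ell_t(\theta)-\theta\le b_c(\theta)+25\,\varepsilon^{-5/2}L\,\big(2+\ln(M/c)\big).$$

Finite-time convergence also extends to fluctuating inflows. Let $\mathcal B=\{\nu(A)-\nu(A'):A,A'\subseteq E\}$, where $\nu(A)=\sum_{e\in A}\nu_e$. This set is finite and symmetric about $0$.

**Theorem 3.** *Let $I\subset(0,\bar\nu]$ be a compact interval that is either a single point or disjoint from $\mathcal B$. If $u(\theta)\in I$ for almost all $\theta\ge\theta_0$, then every dynamic equilibrium reaches a steady state in finite time.*

*If $\theta_0=0$, this happens by departure time $2u_0ML/\delta^2$. Here $u_0=\min I$, and $\delta$ is the smallest positive distance between a point of $I\cup\{0\}$ and a point of $\mathcal B$.*

The single-point case recovers the main theorem of [CCO] and its time bound. With integer capacities, the inflow may now vary arbitrarily in a compact subinterval of $(j,j+1)$, for any integer $0\le j<\bar\nu$.

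Some restriction on $I$ is necessary. Take two parallel unit-capacity arcs with transit times $0$ and $1$, and let the inflow alternate between $1+\varepsilon$ and $1-\varepsilon$ on unit intervals. The first queue then oscillates forever.

Finally, the second conjecture is false.

**Theorem 4.** *There is an acyclic network with six nodes, nine arcs, integer data and constant inflow $u_0<\bar\nu$ whose equilibrium has infinitely many phases in a bounded time interval. The function $\ell_t$ itself has infinitely many breakpoints there. The same holds for a nonempty open set of parameters $(\nu,\tau,u_0)$ on this graph.*

So the phase-by-phase algorithm of [KS] need not terminate, and the failure is not confined to degenerate data.

## 2. Preliminaries

Let $F_e^+$ and $F_e^-$ be the cumulative inflow and outflow of arc $e$. Its queue $z_e(\xi)=F_e^+(\xi)-F_e^-(\xi+\tau_e)\ge0$ discharges at rate at most $\nu_e$, and at exactly that rate when nonempty. Flow is conserved at the nodes. The labels satisfy $\ell_s(\theta)=\theta$ and, for $w\neq s$,
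$$\ell_w(\theta)=\min_{e=vw}\big(\ell_v(\theta)+z_e(\ell_v(\theta))/\nu_e+\tau_e\big).$$
An arc attaining the minimum is *active*. In a *dynamic equilibrium*, flow enters only active arcs.

Fix an equilibrium. For $e=vw$ put
$$x_e(\theta)=F_e^+(\ell_v(\theta)),\qquad \sigma_e=\ell_w-\ell_v-\tau_e,\qquad \lambda_v=\ell_v'.$$
We use the following facts from [CCL, §§2–3].

**(E1)** The functions $\ell_v$ and $x_e$ are nondecreasing and locally absolutely continuous, and $\ell_v\ge\ell_s$. We have $x_e(\theta)=F_e^-(\ell_w(\theta))$, and $x(\theta)$ is a static $s$–$t$ flow of value $U(\theta)$. Initially $x(0)=0$ and $\sigma_e(0)\le0$.

**(E2)** We have $z_e(\ell_v(\theta))=\nu_e[\sigma_e(\theta)]_+$. An arc is active exactly when $\sigma_e\ge0$. The active arcs form an acyclic graph in which $s$ reaches every node.

**(E3)** For almost every $\theta$, the vector $x'$ is a static flow of value $u(\theta)$, and for each $e=vw$,
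$$\begin{cases}x_e'=\nu_e\lambda_w&\text{if }\sigma_e>0,\\ x_e'\le\nu_e\lambda_w\text{ and }\lambda_v=\lambda_w&\text{if }\sigma_e=0,\\ x_e'=0&\text{if }\sigma_e<0.\end{cases}$$

The equality $\lambda_v=\lambda_w$ holds because an absolutely continuous function has derivative zero almost everywhere on its zero set. We call $e$ *queued* if $\sigma_e>0$.

**Lemma 5.** *Let $e=vw$ be an arc and $\theta\ge0$.*

1. *If $x_e(\theta)>0$ and $\theta'$ is the first time with $x_e(\theta')=x_e(\theta)$, then $\ell_w(\theta')\le\ell_t(\theta)$.*
2. *If $e$ is queued at $\theta$, then $\ell_w(\theta)\le\ell_t(\theta)$.*
3. *Every label at time $\theta$ is at most $\ell_t(\theta)+L$.*

*Proof.* (1) At almost every time with $x_e'>0$, the arc $e$ lies on an active $s$–$t$ path, because $x'$ is acyclic. At such a time $\ell_w\le\ell_t$. These times accumulate at $\theta'$, so $\ell_w(\theta')\le\ell_t(\theta')\le\ell_t(\theta)$.

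(2) Since $e$ is queued, $F_e^-$ is strictly increasing on $[\ell_v(\theta)+\tau_e,\ell_w(\theta)]$. With $\theta'$ as in (1), we have $F_e^-(\ell_w(\theta'))=F_e^-(\ell_w(\theta))$. Hence $\ell_w(\theta')=\ell_w(\theta)$, and (1) applies.

(3) Take a simple path from $s$ to the node. The head of its last queued arc, or $s$ if there is none, has label at most $\ell_t$. Each later arc raises the label by at most its transit time. ∎

## 3. Proof of Theorem 1

By Lemma 5(2), every waiting time $[\sigma_e(\theta)]_+$ is at most $\ell_t(\theta)-\theta$. This covers all physical times, since $\ell_v$ maps onto $[\ell_v(0),\infty)$ and no flow leaves $v$ before $\ell_v(0)$. Conversely, bounded queues give bounded travel times. It therefore suffices to prove the two inequalities.

### 3.1 The lower bound

Let $\eta\le\theta$. If $x_e(\theta)>x_e(\eta)$, then (E3) and Lemma 5(1) give
$$x_e(\theta)-x_e(\eta)\le\nu_e(\ell_w(\theta')-\ell_w(\eta))\le\nu_e(\ell_t(\theta)-\eta).$$
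Summing over a minimum cut gives $U(\theta)-U(\eta)\le\bar\nu(\ell_t(\theta)-\eta)$. This is the lower bound.

### 3.2 Deficits and sealed sets

Fix a horizon $\Theta$ and work on $[0,\Theta]$. Put $h_v=\ell_v-U/\bar\nu$, and let $H$ be the maximum of $h_v(\theta)$ over all nodes and all $\theta\le\Theta$. Define the *deficit*
$$g_v(\theta)=H-h_v(\theta)\ge0 .$$
Since $b_{\bar\nu}(\Theta)=\max h_s-h_s(\Theta)$, we have
$$\ell_t(\Theta)-\Theta-b_{\bar\nu}(\Theta)=h_t(\Theta)-\max h_s\le\min g_s .$$
So **it suffices to find a time at which $g_s\le C$.**

By Lemma 5(3), $g_t\le g_v+L$ for every $v$. In particular, $g_t\le L$ at some time.

Call $W\subset V$ *sealed* at a given time if $t\in W$, $s\notin W$, every arc entering $W$ has $\sigma_e>0$, and every arc leaving $W$ has $\sigma_e<0$. This is an open condition in time. No set is sealed at time $0$.

**Lemma 6.** *Suppose $W$ is sealed throughout $(\eta,\theta)$. Give the arcs $e=vw$ entering $W$ weights $0\le y_e\le\nu_e$ with total at least $\bar\nu$. Then*
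$$\sum_e y_e\,g_w(\eta)\le\sum_e y_e\,g_w(\theta).$$

*Proof.* Write $\Delta$ for the increment over $[\eta,\theta]$. By (E3) and flow conservation,
$$\Delta U=\sum\nu_e\Delta\ell_w\ge\sum y_e\Delta\ell_w.$$
Hence $\sum y_e\Delta h_w\le\Delta U\,(1-\sum y_e/\bar\nu)\le0$. ∎

### 3.3 The bound $nLR^{n-1}$

We grow a set of nodes with small deficit while moving backwards in time. The argument is similar in spirit to the subset-threshold proof of stability for load balancing in [AKK].

Suppose $t\in W$, $s\notin W$, and $g_v(\theta)\le D$ for all $v\in W$. Let $\eta\le\theta$ be the last time at which $W$ is not sealed.

Apply Lemma 6 with $y=\nu$. Since deficits are nonnegative, $g_w(\eta)\le RD$ for the head $w$ of each entering arc. Every node of $W$ is reached from such a head by a path active at $\eta$, and deficits do not increase along active arcs. Hence $g_v(\eta)\le RD$ on all of $W$.

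Since $W$ is not sealed at $\eta$, some entering arc has $\sigma_e\le0$ or some leaving arc has $\sigma_e\ge0$. In both cases the endpoint outside $W$ has deficit at most $RD+L$. Add it to $W$.

Start with $W=\{t\}$ and $D=L$. After at most $n-1$ steps we add $s$, with deficit at most $L(1+R+\dots+R^{n-1})\le nLR^{n-1}$.

### 3.4 The bound independent of capacities

By §3.3 we may assume $L>0$. Decompose an acyclic maximum static flow into simple $s$–$t$ paths $P_1,\dots,P_k$, with $k\le m$. Order their weights so that $f_1\ge\dots\ge f_k>0$. The weights sum to $\bar\nu$.

A *marking* $p=(p_1,\dots,p_k)$ selects on each $P_i$ the node $w_i(p)$ lying $p_i$ arcs before $t$. Thus $0\le p_i\le n-1$. Define
$$r_i(p)=\sum_{j\le i}p_jn^{k-j},\qquad \beta_i(p)=L(8k)^{r_i(p)},$$
$$\Lambda(p,\theta)=\sum_{i=1}^k f_i\big(g_{w_i(p)}(\theta)-\beta_i(p)\big).$$

Choose $(p,\theta)$ minimizing $\Lambda$, with $\theta\in[0,\Theta]$ as small as possible. Write $w_i=w_i(p)$ and $\beta=\beta_k(p)$, so that $L\le\beta_i(p)\le\beta$. Deficits below are evaluated at $\theta$.

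The zero marking has $\Lambda\le0$ at a time when $g_t\le L$. Hence $\Lambda(p,\theta)\le0$, and some $g_{w_i}$ is at most $\beta$. It follows that $g_t\le\beta+L\le2\beta$.

*Marked nodes have small deficit.* Fix $i$ and put $F=\sum_{j\ge i}f_j\le kf_i$. Compare $p$ with $(p_1,\dots,p_{i-1},0,\dots,0)$ at time $\theta$. The first $i-1$ terms of $\Lambda$ are unchanged, so
$$f_ig_{w_i}-F\beta\le\sum_{j\ge i}f_j\big(g_{w_j}-\beta_j(p)\big)\le Fg_t\le2F\beta .$$
Thus $g_{w_i}\le3k\beta$ for every $i$.

If some $w_i$ is $s$, we are done: since $r_k(p)\le n^k-1$, we get $g_s\le L(8k)^{n^k}$. Suppose instead that each $w_i$ has a predecessor $v_i$ on $P_i$.

*Predecessors have large deficit.* Compare $p$ with $p'=(p_1,\dots,p_{i-1},p_i+1,0,\dots,0)$. We have
$$r_i(p')=r_i(p)+n^{k-i}\ge r_k(p)+1,$$
so $\beta_i(p')\ge8k\beta$. Minimality gives
$$-F\beta\le f_i(g_{v_i}-8k\beta)+2F\beta .$$
Thus $g_{v_i}\ge5k\beta$ for every $i$.

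*A sealed set separates them.* The interval $[3k\beta,5k\beta)$ has length greater than $L$. So it contains a number $\gamma$ outside all the intervals $[g_w,g_w+\tau_e)$, for $e=vw\in E$. Let $W=\{v:g_v\le\gamma\}$.

This set contains $t$ and all $w_i$. It contains no $v_i$, and it does not contain $s$, which has the largest deficit. An entering arc $vw$ has $g_w\le\gamma<g_v$, hence $g_w+\tau_e\le\gamma<g_v$, so $\sigma_e>0$. A leaving arc $vw$ has $\ell_w<\ell_v$, so $\sigma_e<0$.

Thus $W$ is sealed at $\theta$. In particular $\theta>0$, and $W$ is sealed on $[\eta,\theta]$ for some $\eta<\theta$. Place weight $f_i$ on the arc $v_iw_i$ of $P_i$, adding weights when arcs coincide. These weights respect the capacities and sum to $\bar\nu$. Lemma 6 gives $\Lambda(p,\eta)\le\Lambda(p,\theta)$, contradicting the choice of $\theta$. ∎

## 4. Proof of Theorem 2

Scale the flows and capacities so that $c=1$ and $\bar\nu=1+\varepsilon$. The case $L=0$ follows from Theorem 1, so assume $L>0$.

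Fix $\Theta$ and work on $[0,\Theta]$. In this section let $h_v=\ell_v-U-\kappa$, where the constant $\kappa$ is chosen so that $\max h_s=-L$. Then
$$\ell_t(\Theta)-\Theta-b_1(\Theta)=h_t(\Theta)+L.\tag{1}$$

Put $a_v=[h_v]_+$ for nodes, and $a_e=[h_v+\tau_e]_+$ for arcs $e=vw$. Then $0\le a_e-a_v\le\tau_e$. Also $a_s=0$, and $a_e=0$ on arcs leaving $s$. Define
$$S=\sum_{e=vw}\nu_e[a_w-a_e]_+,\qquad Q=\frac12\sum_{e=vw}\nu_e[a_w^2-a_e^2]_+-\frac12a_t^2 .$$
Only queued arcs contribute to these sums. In particular $Q(0)\le0$.

**Static estimates.** Telescope along a simple $s$–$t$ path $P$, using $a_v\le a_t+L$. This gives
$$a_t\le\sum_{e\in P}[a_w-a_e]_++L,\qquad \tfrac12a_t^2\le\tfrac12\sum_{e\in P}[a_w^2-a_e^2]_++L(a_t+2L).$$
Sum these with the weights of a path decomposition of a maximum flow. Also use $a_w\le a_t$ on queued arcs, from Lemma 5(2). We obtain
$$a_t\le S/\bar\nu+L,\qquad \tfrac\varepsilon2a_t^2-2L(a_t+2L)\le Q\le a_tS\le(S+L)S.\tag{2}$$

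**The derivative.** Almost everywhere,
$$Q'=\sum_eJ_e-a_t(\lambda_t-u),$$
where $J_e=0$ for unqueued arcs, and for queued arcs
$$J_e=\nu_e(a_w-a_e)(\lambda_w-u)+\nu_ea_e(\lambda_w-\lambda_v).$$
If $u=0$, then $x'=0$. So $\lambda_w=0$ on queued arcs, and $Q'\le0$.

Suppose $u>0$. Every node carrying flow in $x'$ has $\lambda_v>0$. For such nodes put $\psi_v=\ln(\bar\nu\lambda_v/u)$. (Logarithms of label derivatives also appear in the potential of [GRV].) We claim that every arc satisfies
$$J_e+\frac{\varepsilon u}{\bar\nu}\,\nu_e[a_w-a_e]_+\le x_e'(a_w\psi_w-a_e\psi_v),\tag{3}$$
where the right side means $0$ if $x_e'=0$.

- If $e$ is unqueued, both sides vanish, because $x_e'>0$ forces $a_w=a_e$ and $\lambda_w=\lambda_v$.
- If $e$ is queued and $x'_e=0$, then $\lambda_w=0$, and the left side is nonpositive.
- If $e$ is queued and $x'_e>0$, the left side equals
$$x_e'\Big[(a_w-a_e)\Big(1-\frac{u}{\bar\nu\lambda_w}\Big)+a_e\Big(1-\frac{\lambda_v}{\lambda_w}\Big)\Big].$$
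Applying $1-r\le-\ln r$ twice gives (3).

Flow conservation gives $\sum_e x_e'(a_w\psi_w-a_v\psi_v)=ua_t\psi_t$. Summing (3) therefore yields
$$Q'+\frac{\varepsilon u}{\bar\nu}S\le a_t(u\psi_t-\lambda_t+u)-\sum_{e=vw}x_e'(a_e-a_v)\psi_v .$$
The first term on the right is at most $ua_t\ln\bar\nu$. In the sum, only arcs with $v\ne s$ and $x'_e>0$ matter. They satisfy $x_e'\le\min\{u,M\lambda_v\}$, so
$$-x_e'\psi_v\le x_e'\ln(Mu/x_e')\le u(1+\ln M).$$
Now use $a_t\le S/\bar\nu+L$ and $\varepsilon-\ln(1+\varepsilon)\ge\varepsilon^2/4$. We get
$$Q'\le\frac{u\varepsilon^2}{8}(S_0-S),\qquad S_0=\frac{8L(2+\ln M)}{\varepsilon^2}\ge\frac{16L}{\varepsilon^2}.$$

**Conclusion.** By (2), $Q>2S_0^2$ implies $S>S_0$, and hence $Q'\le0$. So $Q\le2S_0^2$ throughout.

Put $\alpha=\sqrt\varepsilon\,a_t/S_0$. The lower bound on $Q$ in (2) gives $\alpha^2/2-\alpha/8-1/64\le2$, so $\alpha<3$. Thus $a_t\le24\varepsilon^{-5/2}L(2+\ln M)$, and (1) finishes the proof. ∎

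## 5. Proof of Theorem 3

We use the potential and level-set method of [CCO]. The new point is that the potential for one fixed rate works for all rates in $I$ simultaneously. For $d\in\mathbb R^V$ let
$$\varphi(d)=u_0(d_t-d_s)-\sum_{e=vw}\nu_e[d_w-d_v-\tau_e]_+,\qquad \Phi(\theta)=\varphi(\ell(\theta)).$$
Every static flow $0\le f\le\nu$ of value $u_0$ satisfies $\varphi(d)\le\sum_e\tau_ef_e$. Taking $f$ acyclic gives $\varphi^*:=\sup\varphi\le u_0L$. At $d=\ell(\theta)$, the inequality $\varphi(d)\le\sum_e\tau_ef_e$ is tight if
$$f_e=\nu_e\text{ whenever }\sigma_e>0,\qquad f_e=0\text{ whenever }\sigma_e<0.\tag{4}$$

Consider a time $\theta\ge\theta_0$ outside the relevant null sets. Write $u=u(\theta)\in I$ and $\omega=\max_v\lambda_v-\min_v\lambda_v$.

**Case $\omega>0$.** Let $z\in(\min\lambda,\max\lambda)$ differ from every $\lambda_v$. Put $W_z=\{v:\lambda_v>z\}$ and $\chi_z=\mathbf 1[t\in W_z]-\mathbf 1[s\in W_z]$. Let $c_z\in\mathcal B$ be the capacity of the queued arcs entering $W_z$ minus that of the queued arcs leaving it. Then
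$$\Phi'=\int_{\min\lambda}^{\max\lambda}(u_0\chi_z-c_z)\,dz .$$

By (E3), every active arc crossing this cut is queued. By (E2), there is at least one such arc. The net flow into $W_z$ is $u\chi_z$. Since $\lambda_s=1$, this can be rewritten as
$$z(u\chi_z-c_z)=u|\chi_z|\,|z-1|+\sum_{e=vw\text{ queued, crossing}}\nu_e|\lambda_w-z| .\tag{5}$$

The right side is positive, so $u\chi_z>c_z$. By the hypothesis on $I$, it follows that $y\chi_z-c_z\ge\delta$ for every $y\in I$. Hence $\Phi'\ge\delta\omega$.

The right side of (5) is also at most $2M\omega$. Letting $z\uparrow\max\lambda\ge1$ gives $\omega\ge\delta/(2M)$. Therefore $\Phi'\ge\delta^2/(2M)$.

**Case $\omega=0$.** Now all $\lambda_v=1$ and $\Phi'=0$. The flow $x'$ respects the capacities, has value $u$, and satisfies (4).

By the max-flow min-cut theorem with lower bounds, the values of such flows form an interval with endpoints in $\mathcal B$. This interval contains $u$, so by the hypothesis on $I$ it contains $u_0$. Hence $\Phi(\theta)=\varphi^*$.

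Thus, after $\theta_0$, the function $\Phi$ is nondecreasing and grows at rate at least $\delta^2/(2M)$ until it reaches $\varphi^*$. From then on $\Phi$ is constant, so $\omega=0$ almost everywhere. Every $\sigma_e$ is then constant, and so is every queue. The time bound follows from $\Phi(0)\ge0$. ∎

## 6. Proof of Theorem 4

### 6.1 The network

The nodes are $0,1,\dots,5$, with $s=0$ and $t=5$. The inflow is $u_0=1100$.

| arc | 01 | 12 | 23 | 34 | 45 | 03 | 14 | 25 | 05 |
|---|---|---|---|---|---|---|---|---|---|
| capacity | 993 | 814 | 800 | 800 | 800 | 2400/17 | 800/9 | 200 | 1200 |
| transit time | 0 | 0 | 0 | 0 | 0 | 375 | 275 | 24 | 1000 |

Multiplying the capacities and the inflow by $153$ makes all data integral and leaves the labels unchanged.

Call the first five arcs the *path*, and write $c_1,\dots,c_5$ for their capacities. Call $03,14,25$ the *chords*. The arc $05$ only serves to ensure $\bar\nu>u_0$. We will show that the vector of chord slacks $\sigma_e$ spirals into the origin in finite time.

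Starting from $\ell(0)=0$, we specify consecutive intervals on which $\ell$ is affine, all path arcs are active, and (E3) holds in the interior. These conditions imply the normalized thin flow equations. So our labels are those produced by the extension procedure of [KS] and [CCL, §4], which constructs an equilibrium. By uniqueness for constant inflow [OSV], every equilibrium has these labels.

### 6.2 Seven flow patterns

Measure the flows $x'_e$ in units of $1.1$, so that the total flow is $1000$. If the chords carry $X,Y,Z$ and arc $05$ carries nothing, the path arcs carry
$$y=(1000-X,\ \ 1000-X-Y,\ \ 1000-X-Y-Z,\ \ 1000-Y-Z,\ \ 1000-Z).$$
We always set $\lambda_0=1$ and $\lambda_i=1.1\,y_i/c_i$. This gives (E3) on the path arcs as long as their slacks remain nonnegative, which we check in §6.4.

Rescale the chord slacks as
$$\xi=\big(1000\,\sigma_{03},\ \tfrac{9930}{11}\,\sigma_{14},\ 740\,\sigma_{25}\big).$$
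Then
$$\xi'=\Big(\tfrac{11}{8}y_3-1000,\ \ \tfrac{993}{800}y_4-y_1,\ \ \tfrac{814}{800}y_5-y_2\Big).$$
The conditions $x'_e\le\nu_e\lambda_w$ on the chords become
$$X\le\tfrac3{17}y_3,\qquad Y\le\tfrac19y_4,\qquad Z\le\tfrac14y_5 .$$
For (E3), a chord with positive slack must meet its bound with equality. A chord with negative slack must carry no flow. A chord whose slack stays at zero must satisfy its bound.

Direct substitution verifies these conditions in each row below, where $\zeta=500/467$.

| mode | signs of $\xi$ | $(X,Y,Z)$ | $y$ | $\xi'$ |
|---|---|---|---|---|
| I | $(-,-,-)$ | $(0,0,0)$ | $(1000,1000,1000,1000,1000)$ | $(375,\ 241.25,\ 17.5)$ |
| II | $(+,-,-)$ | $(150,0,0)$ | $(850,850,850,1000,1000)$ | $(168.75,\ 391.25,\ 167.5)$ |
| A | $(+,+,+)$ | $(108,80,200)$ | $(892,812,612,720,800)$ | $(-158.5,\ 1.7,\ 2)$ |
| B | $(-,+,+)$ | $(0,80,200)$ | $(1000,920,720,720,800)$ | $(-10,\ -106.3,\ -106)$ |
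| C | $(-,-,+)$ | $(0,0,200)$ | $(1000,1000,800,800,800)$ | $(100,\ -7,\ -186)$ |
| D | $(0,-,+)$ | $(\frac{800}{11},0,200)$ | $(\frac{10200}{11},\frac{10200}{11},\frac{8000}{11},800,800)$ | $(0,\ \frac{723}{11},\ -\frac{1246}{11})$ |
| E | $(+,-,0)$ | $\zeta(120,0,134)$ | $\zeta(814,814,680,800,800)$ | $\zeta(1,\ 179,\ 0)$ |

### 6.3 The spiral

Start from $\xi=(N,0,0)$ with $N=168485.5$, and put $N'=4594/111517$. The modes succeed one another as follows. All entries are exact.

| mode | duration | $\xi$ at the end |
|---|---|---|
| A | $1063$ | $(0,\ 1807.1,\ 2126)$ |
| B | $17$ | $(-170,\ 0,\ 324)$ |
| C | $1.7$ | $(0,\ -11.9,\ 7.8)$ |
| D | $429/6230$ | $(0,\ -4594/623,\ 0)$ |
| E | $N'/\zeta$ | $(N',\ 0,\ 0)$ |

In the interior of each interval, $\xi$ has the signs required by its mode.

The cycle scales linearly with its starting point. For every $r>0$, it takes $(r,0,0)$ to $(\rho r,0,0)$ in time less than $1082\,r/N$, where
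$$0<\rho=N'/N<10^{-6}.$$
Repeating it gives infinitely many cycles, of total duration less than $r/100$.

### 6.4 Reaching the spiral from the empty network

Initially $\xi=(-375000,-248250,-17760)$. The evolution is as follows.

1. Mode I runs until time $1000$, when $\xi=(0,-7000,-260)$.
2. Mode II runs for time $104/67<1.6$. It ends with $0<\xi_1<262$, $-7000<\xi_2<0$ and $\xi_3=0$.
3. Mode E runs for time less than $7000/(179\zeta)<37$. It ends at $(r,0,0)$ with $0<r<302$.
4. The infinitely many cycles of §6.3 follow, in total time less than $3.1$.

The phases therefore accumulate at a time $\theta_\infty<1042$.

It remains to check the other arcs on $[0,\theta_\infty)$. In every mode, all $\lambda_i$ lie in $[0.84,1.375]$.

- **Arc 05.** It stays inactive, since $\ell_5-\ell_0\le0.375\cdot1042<1000$.
- **Arcs 01, 12, 23.** Their slacks increase from zero in mode I, and all exceed $23$ at time $1000$. The smallest is $1000\big(\frac{1100}{800}-\frac{1100}{814}\big)=\frac{875}{37}$. Afterwards each changes by less than $0.54\cdot42<23$, so each stays positive.
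- **Arcs 34, 45.** We always have $y_3\le y_4\le y_5$, hence $\lambda_3\le\lambda_4\le\lambda_5$. Their slacks start at zero and never decrease.

So the constructed labels are the equilibrium labels. The slope of $\ell_t$ is $1.1$ in modes A–D and $1.1\zeta$ in mode E. Hence $\ell_t$ has infinitely many breakpoints before time $1042$.

### 6.5 An open set of instances

Perturb all data slightly, subject to $c_3>c_4>c_5$ and positive transit times. These perturbations form a nonempty open set.

In each mode, $(X,Y,Z)$ is determined by three linear equations, one for each chord. The equation says that the chord is saturated, is unused, or has constant slack. These systems are nonsingular at our instance. In every mode except E, solve successively for $Z$, $Y$ and $X$. In mode E, they reduce to $Y=0$, $X=0.15\,y_5$ and $1.1675\,y_5=1000$. So the flows and velocities depend continuously on the data.

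In modes D and E, the flow on the zero-slack chord lies strictly between its bounds. Each mode ends when exactly one nonzero coordinate of $\xi$ reaches zero, with nonzero velocity. Each departure from zero also has nonzero velocity. Hence the sequence I, II, E and the cycle A–E persist under small perturbations.

Mode E still ends on the ray $\{(r,0,0):r>0\}$, because it holds $\xi_3=0$ and stops when $\xi_2=0$. The contraction factor stays in $(0,1)$, and $\theta_\infty$ varies continuously. The strict estimates for arcs $05,01,12,23$ persist. Finally, $c_3>c_4>c_5$ preserves $\lambda_3\le\lambda_4\le\lambda_5$, which handles arcs $34$ and $45$. The two slopes of $\ell_t$ remain distinct. ∎

## 7. An open question

A single arc shows that the additive constant in Theorem 1 can be as large as $L$. We do not know whether it is always at most $L$ times a polynomial in the size of the graph.
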